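# A Short Proof that $k$-Hamming Distance has Constant Sign-Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göös, Harms, Imbach, and Sokolov proved that the $k$-Hamming Distance matrix on $n$ bits has sign-rank $2^{O(k)}$ for every $n$. We give a short, self-contained proof, with the bound $3^{k+1}$. Each string is replaced by $k+1$ values of a rational function, and the distance between two strings is tested using the ratios of these values. The argument needs no rank compression and no expansion of $\det(A+B)$ into minors. It also shows that the support-rank of "distance at least $k$" is exactly $2^k$, where the earlier proof placed it between $2^k$ and $4^k$.

## 1 Introduction

Given a boolean matrix $M$, assign a point of $\mathbb R^d$ to each row and a homogeneous halfspace to each column, so that the 1-entries record which points lie in which halfspaces. The least $d$ for which this is possible is the *sign-rank* $\operatorname{rank}_\pm(M)$. In algebraic terms, it is the least rank of a real matrix that is positive where $M$ is 1 and negative where $M$ is 0.

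The *$k$-Hamming Distance* matrix $\mathsf{HD}^n_k$ has rows and columns indexed by $\{0,1\}^n$, with a 1 at $(x,y)$ when $\operatorname{dist}(x,y)=k$. The main theorem of Göös, Harms, Imbach, and Sokolov [GHIS25, Theorem 1.1] is that its sign-rank is $2^{O(k)}$, regardless of $n$. We give a simpler proof, which also improves the constant in the exponent.

> **Theorem 1.1.** For all $n\ge1$ and $k\ge0$, $\ \operatorname{rank}_\pm(\mathsf{HD}^n_k)\le 3^{k+1}$.

Sections 2 and 3 contain the whole proof and rely on no result from the literature.

**Generalization.** The *support-rank* $\operatorname{rank}_0(M)$ is the least rank of a real matrix with the same zero entries as $M$. Let $\mathsf{HD}^n_{\ge k}$ be the matrix of the predicate $\operatorname{dist}(x,y)\ge k$. Its support-rank is between $2^k$ and $4^k$ by [GHIS25, Theorem 3.1], and our construction attains the lower bound.

> **Theorem 1.2.** For all $0\le k\le n$, $\ \operatorname{rank}_0(\mathsf{HD}^n_{\ge k})=2^k$.

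We prove this in Section 4, where we also treat boolean combinations of Hamming distance queries. We do not reprove the further extension in [GHIS25] to the distance-$r$ compositions of [FGHH25].

### 1.1 Context and Comparison with Earlier Work

**Sign-rank and margin.** For fixed $k$, the matrices $\mathsf{HD}^n_k$ have constant margin. Their sign-rank was conjectured to grow with $n$ [HHPTZ22, HHM23], which would have shown that constant margin does not imply constant sign-rank, answering a question of [LMSS07]. The conjecture was refuted in [GHIS25], and we know of no other proof for general $k$.

**The earlier proof.** The argument of [GHIS25] has four steps.

1. A rank compression lemma maps each $\operatorname{Diag}(x)$ to a $k\times k$ matrix $A(x)$, so that $A(x)-A(y)$ is singular precisely when $\operatorname{dist}(x,y)<k$.
2. A Veronese map converts the determinant of $A(x)-A(y)$ into an inner product. Counting monomials gives support-rank at most $k!\,2^k$.
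3. An identity expanding $\det(A+B)$ into products of minors [Mar90] lowers this to $4^k$. This step is what makes the final bound $2^{O(k)}$.
4. An induction over oracle protocols converts support-rank into sign-rank.

As written, this gives sign-rank at most $(1+16^{k+1})^2$. More care in the last step gives $O(16^k)$.

**What is simpler here.** The earlier proof subtracts two sketches of $k^2$ numbers each. We divide two sketches of $k$ numbers each, and every row of our determinant depends on the inputs through a *single* ratio. The determinant is therefore multilinear in $k$ ratios, and the bound $2^k$ can be read off with no counterpart to Step 3. The sketches are given by a product formula, and a Vandermonde determinant takes the place of the compression lemma. One explicit expression replaces the induction.

**Sources of the ideas.** From [GHIS25] we keep the plan of detecting $\operatorname{dist}(x,y)\ge k$ by a generically nonzero determinant, and of bounding rank by counting monomials. Passing from zero patterns to signs by squaring and scaling is also from [GHIS25], which builds on [HHPTZ22].

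Dividing two characteristic polynomials to cancel common elements, and then interpolating the quotient, is the set reconciliation method of Minsky, Trachtenberg, and Zippel [MTZ03]. Giving the differences $+1$ and $-1$ opposite roots is a device from Berlekamp's negacyclic codes [Ber68, Chapter 9]. What we add is that the resulting interpolation problem gives a zero test of optimal rank.

## 2 Technique: Ratios of Polynomials

Fix $n$ and $k$. For $z\in\{-1,0,1\}^n$, let $|z|$ be the number of nonzero coordinates, so that $\operatorname{dist}(x,y)=|x-y|$.

### 2.1 From Distance to Degree

For $z\in\{-1,0,1\}^n$, define
$$
\rho_z(t)=\prod_{i=1}^n\Big(\frac{i-t}{i+t}\Big)^{z_i}
\qquad\text{and}\qquad
q_z(t)=\prod_{i=1}^n\,(i-z_it).
$$
Comparing factor by factor, we have
$$
\rho_{x-y}(t)=\frac{\rho_x(t)}{\rho_y(t)}\quad\text{for }x,y\in\{0,1\}^n,
\qquad\text{and}\qquad
\rho_z(t)=\frac{q_z(t)}{q_z(-t)}. \tag{1}
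$$
The first identity will control rank, and the second will detect distance.

The polynomial $q_z$ has degree $|z|$, and its roots are the integers $z_i\cdot i$ with $z_i\neq0$. These are nonzero and have distinct absolute values, so
$$
q_z(\tau)=0\ \Longrightarrow\ q_z(-\tau)\ne0. \tag{2}
$$

### 2.2 From Ratios to Rank

Fix real numbers $t_1,\dots,t_{k+1}$ that are algebraically independent over $\mathbb Q$. None is an integer, so every $\rho_z(t_j)$ is defined and nonzero. Put
$$
r_j=r_j(x,y)=\rho_{x-y}(t_j).
$$
By (1), each $r_j$ is a function of $x$ times a function of $y$. So is any product of the $r_j$, which is therefore a rank-one matrix. This proves:

> **Fact 2.1.** A real polynomial in $r_1,\dots,r_{k+1}$ with $N$ monomials, viewed as a matrix indexed by $(x,y)$, has rank at most $N$.

## 3 Sign-Rank of $k$-Hamming Distance

To test whether $\operatorname{dist}(x,y)<\ell$, we ask for a nonzero polynomial $s$ of degree less than $\ell$ satisfying
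$$
s(t_j)=r_j\,s(-t_j)\qquad\text{for } j=1,\dots,\ell. \tag{3}
$$
This is a square linear system in the coefficients of $s$. For $0\le\ell\le k+1$, its determinant is
$$
D_\ell(x,y)=\det\Big(t_j^{\,m}-r_j\,(-t_j)^m\Big)_{1\le j\le\ell,\ 0\le m<\ell},
$$
where $D_0=1$. The ratio $r_j$ occurs only in row $j$, and it occurs there with degree one. Hence *$D_\ell$ is a multilinear polynomial in $r_1,\dots,r_\ell$*, with coefficients independent of $x$ and $y$.

> **Lemma 3.1.** $D_\ell(x,y)=0$ if and only if $\operatorname{dist}(x,y)<\ell$.

*Proof.* The case $\ell=0$ is trivial, so let $\ell\ge1$. Write $q=q_{x-y}$, which has degree $\operatorname{dist}(x,y)$.

If $\deg q<\ell$, then by (1) the polynomial $s=q$ is a nonzero solution of (3). Thus $D_\ell(x,y)=0$.

Now let $\deg q\ge\ell$. Multiplying row $j$ by $q(-t_j)$, for each $j$, turns $D_\ell(x,y)$ into $F(t_1,\dots,t_\ell)$, where
$$
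F(T_1,\dots,T_\ell)=\det\Big(q(-T_j)\,T_j^{\,m}-q(T_j)\,(-T_j)^m\Big)_{j,m}\ \in\ \mathbb Z[T_1,\dots,T_\ell].
$$
Choose distinct roots $\tau_1,\dots,\tau_\ell$ of $q$. At these points the second term of every entry vanishes, leaving a Vandermonde determinant:
$$
F(\tau_1,\dots,\tau_\ell)=\prod_{j=1}^{\ell}q(-\tau_j)\cdot\det\big(\tau_j^{\,m}\big)_{j,m}.
$$
This is nonzero by (2), so $F$ is not the zero polynomial. Algebraic independence gives $F(t_1,\dots,t_\ell)\ne0$, and hence $D_\ell(x,y)\ne0$. $\square$

*Proof of Theorem 1.1.* For $\lambda>0$, define the matrix
$$
A(x,y)=-1+\lambda\,D_k(x,y)^2-\lambda^2\,D_{k+1}(x,y)^2 .
$$
Lemma 3.1 determines its signs.

- If $\operatorname{dist}(x,y)<k$, both determinants vanish, so $A(x,y)=-1$.
- If $\operatorname{dist}(x,y)=k$, only $D_{k+1}$ vanishes, so $A(x,y)>0$ for large $\lambda$.
- If $\operatorname{dist}(x,y)>k$, then $D_{k+1}$ is nonzero, so $A(x,y)<0$ for large $\lambda$.

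There are finitely many pairs $(x,y)$, so one $\lambda$ serves for all of them. Finally, $A$ is a polynomial of degree at most 2 in each of $r_1,\dots,r_{k+1}$. It has at most $3^{k+1}$ monomials, so $\operatorname{rank}(A)\le3^{k+1}$ by Fact 2.1. $\square$

**Example 3.2.** The first determinant, $D_1=1-r_1$, tests whether $\rho_x(t_1)=\rho_y(t_1)$. The second is
$$
D_2=t_2(1-r_1)(1+r_2)-t_1(1+r_1)(1-r_2).
$$
If $x$ and $y$ differ only in coordinate $i$, then $\frac{1-r_j}{t_j(1+r_j)}=\frac{x_i-y_i}{i}$ for both $j=1$ and $j=2$, and so $D_2=0$.

**Remark 3.3.** Algebraic independence is only a convenience. The proof needs $(t_1,\dots,t_{k+1})$ to avoid the zeros of finitely many nonzero polynomials, so suitable integers $t_j>n$ also work.

## 4 Support-Rank and Generalizations of $k$-Hamming Distance

### 4.1 The Exact Support-Rank

*Proof of Theorem 1.2.* By Lemma 3.1, $D_k$ has the same zero entries as $\mathsf{HD}^n_{\ge k}$. It is multilinear in $k$ ratios, so Fact 2.1 bounds its rank by $2^k$.

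The lower bound is that of [GHIS25]. Restrict to strings that are zero outside the first $k$ coordinates. Each of these $2^k$ strings is at distance at least $k$ from exactly one of them, so the restriction is a permutation matrix. Any real matrix with that support has rank $2^k$. $\square$

### 4.2 Boolean Combinations

Matrices that reduce to $k$-Hamming Distance with a constant number of queries also have constant sign-rank [GHIS25, Corollary 3.2]. The proof of Theorem 1.1 extends directly to them.

> **Proposition 4.1.** Let $M$ be a finite boolean matrix. For $b=1,\dots,c$, let $\alpha_b$ and $\beta_b$ map its rows and columns, respectively, to $\{0,1\}^n$, and put
> $$d_b(u,v)=\min\big\{k+1,\ \operatorname{dist}(\alpha_b(u),\beta_b(v))\big\}.$$
> If $M(u,v)=g\big(d_1(u,v),\dots,d_c(u,v)\big)$ for some $g\colon\{0,\dots,k+1\}^c\to\{0,1\}$, then $\operatorname{rank}_\pm(M)\le3^{c(k+1)}$.

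*Proof.* Define
$$
A(u,v)=\sum_{\ell\in\{0,\dots,k+1\}^c}\big(2g(\ell)-1\big)\,\lambda^{\ell_1+\dots+\ell_c}\prod_{b=1}^c D_{\ell_b}\big(\alpha_b(u),\beta_b(v)\big)^2 .
$$
By Lemma 3.1, the nonzero terms are those with $\ell_b\le d_b(u,v)$ for every $b$. Among them, only the term with $\ell_b=d_b(u,v)$ for every $b$ carries the highest power of $\lambda$. For large $\lambda$, therefore, $A(u,v)$ has the sign of $2M(u,v)-1$.

Moreover, $A$ has degree at most 2 in each of the $c(k+1)$ ratios $r_j(\alpha_b(u),\beta_b(v))$. Every monomial in these ratios is a rank-one matrix, as in Fact 2.1, so $\operatorname{rank}(A)\le 3^{c(k+1)}$. $\square$

**Remark 4.2.** Over any finite alphabet, replacing each symbol by its indicator vector doubles all Hamming distances. Theorem 1.1 then bounds the sign-rank of $k$-Hamming Distance over that alphabet by $3^{2k+1}$.

### 4.3 An Open Problem

Theorem 1.2 shows that no zero test for $\operatorname{dist}(x,y)\ge k$ has smaller rank than ours. We do not know whether sign-rank itself must be exponential in $k$.

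> **Open Problem 4.3.** Is $\sup_n\operatorname{rank}_\pm(\mathsf{HD}^n_k)=2^{\Omega(k)}$?
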